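# Smooth spectral covers and the degrees of quantum relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hertling, Manin and Teleman asked which projective manifolds V have quantum cohomology with a smooth spectral cover. Such a V must be generically semisimple, and we determine what has to be added to this condition. Suppose that multiplication by c₁(V) is diagonalizable on the small quantum cohomology ring. Each local factor of this ring then has a natural grading, and *the spectral cover is smooth iff V is generically semisimple, all degrees are non-negative rational numbers, and all relations have degree less than 1.* For a local factor which admits no non-trivial grading, the additional condition is dc₁ = 0 in its module of Kähler differentials. Both statements follow from a criterion valid for any F-manifold with an Euler field.

## §0. Introduction

**0.1. Contents of the paper.** The spectral cover of a Frobenius manifold is the relative spectrum of its tangent sheaf. Where it is smooth, the underlying F-manifold is a product of unfolding spaces of isolated hypersurface singularities ([He], Theorems 5.3 and 5.6). For quantum cohomology this provides a weak Landau–Ginzburg mirror. Problem 2.8 of [HMT] asks for which V this happens.

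Generic semisimplicity is necessary, but it only says that the cover is reduced. It is also necessary that the small quantum cohomology ring be a product of Milnor algebras. This condition concerns a single fibre, whereas smoothness depends on how the fibre moves.

We show that conditions of these two kinds together suffice, once the fibre is given its natural degrees. In fact one need not assume that the fibre is a Milnor algebra, or even a complete intersection: an inequality for the degrees implies this. The number of generators is arbitrary.

The reason is symplectic. By Theorem 2.5 of [HMT], each relation of the fibre gives a Hamiltonian vector field tangent to the cover. A relation of degree less than 1 gives a field of negative degree, and such fields lower degrees in the Jacobian ideal until they reach a unit.

In §1 we define the degrees and state the criterion for F-manifolds (Theorem 1.4). It is proved in §2. In §3 we apply it to quantum cohomology (Theorem 3.3).

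**0.2. Earlier work.** The implication is usually used in the other direction. In [CMPS] and [PeSm], smoothness is proved for coadjoint varieties by computing four-point invariants, and semisimplicity is deduced. In [LLYZ], smoothness is proved for all G/P from a mirror theorem. The converse proved here requires no known mirror.

Several ingredients are classical. Lagrangian singularities are split along non-vanishing Hamiltonian fields in [SevSt]. Derivations of negative degree are used to recognize smooth cones in [Wa]. The generating function in 2.3 comes from the theory of Lagrange maps used in [He], and the determination of weights in 3.3 goes back to [Sa].

**0.3. Limitations.** Generic semisimplicity remains one of the conditions, and we prove nothing about its conjectural relation to exceptional collections [Du]. The criterion applies to every V, but we compute its other conditions from the *small* quantum product only in the two cases named in the abstract. See 3.6 for the remaining case.

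## §1. Degrees on the tangent algebra

**1.1. Notation.** Let K be an algebraically closed field of characteristic zero, O = K[[t₁,…,tₙ]], and M = Spf O. Let ∘ be an F-structure on M with identity e, and let E be an Euler field, so that Lie_E(∘) = ∘. Completing an analytic F-manifold with an Euler field at any point gives such data.

The ring (T_M, ∘) is a product of complete local rings. Fix one factor B. It is finite and free over O, and A = B/(t)B is a local factor of the algebra T₀M. The spectral cover is smooth at the corresponding point iff B is regular. Denote by u the image of E in B, and also its image in A.

We say that B *has a simple sheet* if B ⊗_O Frac(O) has a direct factor which is a field. If M is generically semisimple, every B has one.

Let p_a be the function on T\*M given by ∂_a = ∂/∂t_a. We normalize the Poisson bracket by {p_a, t_b} = δ_ab, so that it extends the commutator of vector fields. Put H_F = {F, ·}.

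Let (R, 𝔪) be the completion of O[p₁,…,pₙ] at the point t = 0, p = ξ defined by B. Then

B = R/I,  A = R/𝔞,  𝔞 = I + (t).

The ideal I is generated by e − 1 and the expressions X∘Y − X·Y, where X, Y are vector fields. Theorem 2.5 of [HMT] states that

{I, I} ⊂ I.  (1.1)

Call a derivation L of R a *Liouville derivation* if

L{F, G} = {LF, G} + {F, LG} − {F, G}.

An example is Z = Σ p_a ∂/∂p_a, and adding any H_F gives another. The Liouville derivation Z + H_E sends a vector field X to X + [E, X]. By the Euler identity this map is a derivation of ∘, and it kills e. Applying it to the generators of I, we get

(Z + H_E)(I) ⊂ I.  (1.2)

**1.2. Generators and relations.** A K-derivation D of A preserves the maximal ideal 𝔪_A, because the characteristic is zero. It therefore acts on

Gen(A) = 𝔪_A/𝔪_A²  and  Rel(A) = ker(𝔞/𝔪𝔞 → 𝔪/𝔪²).

The second space is the first André–Quillen homology of A over K with coefficients in K. Neither it nor the action of D depends on the presentation of A. For a minimal presentation, it is the space of minimal relations.

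The eigenvalues of D on these spaces will be called the *degrees* of the generators and of the relations. We call D *subcritical* if the generators have non-negative rational degrees and the relations have degrees less than 1.

In that case the generators have degrees less than 1 as well. Indeed, choose a minimal presentation which is homogeneous for the semisimple part of D. A generator of degree ≥ 1 could not occur in any relation, and A would be infinite-dimensional.

Every nilpotent derivation is subcritical.

Now let y₁,…,y_k be elements of the maximal ideal of B which generate A. Call P ∈ K[[Y₁,…,Y_k]] a *critical lift* of u if

P(y) = u  and  (∂P/∂Y_j)(y) = 0 in A for all j.

The choice of y is regarded as part of P.

A critical lift exists iff du = 0 in Ω¹_{A/K}. Necessity is clear. Conversely, take any lift P, and let J = (J_l) be the ideal of relations among the y_j in A. If du = 0, then dP ≡ Σ g_l dJ_l modulo J for some g_l, and P − Σ g_l J_l is a critical lift.

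If u is a scalar in A, this constant is itself a critical lift.

**1.3. Proposition.** *Let P be a critical lift. Write*

*u − P(y) = Σ t_a β_a in B.*

*Then there is a unique derivation D_P of A such that*

*D_P(p_a) = p_a − β_a.*  (1.3)

*It is induced by a Liouville derivation of R preserving I, 𝔞 and 𝔪.*

**Proof.** The classes of the β_a in A are well defined, since B is free over O. The p_a span A, which gives uniqueness.

Lift y_j and β_a to R, and put

ũ = P(y) + Σ t_a β_a,  L = Z + H_ũ.

Since ũ − E ∈ I, the relations (1.1) and (1.2) give L(I) ⊂ I.

The derivation H_{P(y)} = Σ (∂P/∂Y_j)(y) H_{y_j} takes its values in 𝔞. Hence

L(t_a) ∈ 𝔞,  L(p_a) ≡ p_a − β_a mod 𝔞.

Thus L preserves 𝔞 and induces (1.3). It preserves 𝔪 because the induced derivation preserves 𝔪_A. ∎

**1.4. Theorem.** *The following conditions are equivalent.*

*(i) B is regular.*

*(ii) B has a simple sheet, du = 0 in Ω¹_{A/K}, and D_P is subcritical for some critical lift P.*

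*If they hold, then A is the Milnor algebra of a series f with an isolated critical point, u is the class of f, and D_f = 0.*

## §2. Hamiltonian fields of negative degree

By a *grading* of a complete local K-algebra we mean a derivation θ such that the maximal ideal is generated by eigenvectors of θ. Eigenvectors are called homogeneous. A derivation δ has degree r if [θ, δ] = rδ.

A θ-stable ideal contains the homogeneous components of its elements, and is generated by homogeneous elements. The semisimple part of a derivation preserving the maximal ideal is a grading, and it preserves every ideal that the derivation preserves. These facts follow from the Jordan decomposition modulo the powers of the maximal ideal.

We also use two standard results in characteristic zero.

(a) Minimal primes of a Noetherian ring are stable under derivations [Se].

(b) Let C be a complete local ring, δ a derivation, and h a non-unit with δh = 1. Then C ≅ (C/hC)[[h]], and δ = ∂/∂h ([Za], Lemma 4).

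Let C be a complete local K-domain of dimension n with residue field K, and let 𝓕 be a C-module of K-derivations of C. Define 𝔡(𝓕) to be the ideal generated by all n × n determinants det(δ_i b_j) with δ_i ∈ 𝓕 and b_j ∈ C. For n = 0 it is the unit ideal. By the Leibniz rule, 𝔡(𝓕) is stable under every derivation which normalizes 𝓕.

**2.1. Lemma.** *Let C be graded, with maximal ideal 𝔫. Let 𝓕 be closed under brackets and generated by homogeneous derivations δ₁,…,δ_N. Assume that for some s ≥ 0:*

*(1) the functionals b ↦ (δ_a b)(0), a ≤ s, are linearly independent on 𝔫/𝔫², and their common kernel has non-negative rational degrees;*

*(2) the δ_a with a > s have negative rational degrees.*

*Then 𝔡(𝓕) is either zero or the unit ideal.*

**Proof.** The ideal 𝔡 = 𝔡(𝓕) is stable under θ and 𝓕. Assume that it is non-zero. We use induction on s.

Let s = 0. The degrees occurring in C then form a discrete set of non-negative rational numbers. Choose a non-zero homogeneous φ ∈ 𝔡 of least degree. Each δ_a φ lies in 𝔡 and has smaller degree, so it vanishes.

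Suppose that φ ∉ K. Extend z₁ = φ − φ(0) to a system of parameters z₁,…,zₙ. The fraction field of C is finite and separable over that of K[[z]], so a derivation is determined by its values on the z_j. Since 𝓕 kills z₁, its rank is less than n, which contradicts 𝔡 ≠ 0. Hence φ is a non-zero constant, and 𝔡 = C.

Let s > 0. Choose a homogeneous h ∈ 𝔫 for which δ₁h is a unit. This unit is homogeneous, so it has degree zero. Divide δ₁ by it, and then replace δ_a by δ_a − (δ_a h)δ₁ for a ≥ 2. The degrees and the hypotheses are unchanged, and now

δ₁h = 1,  δ_a h = 0 for a ≥ 2.

By (b), C′ = C/hC is a domain of dimension n − 1. The derivations θ, δ₂,…,δ_N descend to it. The δ_a with a ≥ 2 generate the module {δ ∈ 𝓕 : δh = 0}, so its image 𝓕′ is closed under brackets. Conditions (1) and (2) hold for 𝓕′ with s − 1 in place of s, the two common kernels being isomorphic as graded spaces.

The image of 𝔡 in C′ is 𝔡(𝓕′). Indeed, determinants not involving δ₁ vanish in C′, because dim C′ < n. Those involving δ₁ can be expanded along that row, and so belong to 𝔡(𝓕′). Taking b₁ = h gives all generators of 𝔡(𝓕′).

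A non-zero ideal stable under ∂/∂h is not contained in hC. Hence 𝔡(𝓕′) ≠ 0. By induction it is the unit ideal, and therefore so is 𝔡. ∎

**2.2. Proof of Theorem 1.4: (ii) implies (i).** Let θ be the semisimple part of the derivation L of Proposition 1.3. It preserves I and 𝔞. The Poisson bracket of generalized eigenvectors of L with eigenvalues λ, μ has eigenvalue λ + μ − 1, so θ is again a Liouville derivation. Consequently, if F has degree r, then H_F has degree r − 1.

*Degrees of the coordinates.* The bracket makes W = 𝔪/𝔪² a symplectic space, in which degree w is paired with degree 1 − w. Let Λ be the image of I in W, and let 𝔱 be the span of the t_a. Then Λ is isotropic by (1.1), and 𝔱 is Lagrangian.

The subspace S = Λ + 𝔱 is the image of 𝔞, so it is graded, and W/S = Gen(A). Let w_j be the degrees of the generators of A. Then S^⊥ = Λ^⊥ ∩ 𝔱 has the degrees 1 − w_j. Since Λ^⊥ ∩ S = Λ + S^⊥, there is an exact sequence of graded spaces

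S^⊥ → Λ^⊥/Λ → W/S.

By 1.2 we have 0 ≤ w_j < 1. Hence Λ^⊥/Λ has non-negative rational degrees.

*Degrees of the equations.* Since B is flat over O, we have I ∩ (t)R = (t)I. Since 𝔪𝔞 = 𝔪I + 𝔪(t), this gives I ∩ 𝔪𝔞 = 𝔪I. We obtain an injection of graded spaces

ker(I/𝔪I → W) ⊂ Rel(A).

Thus I has homogeneous generators F₁,…,F_N such that F₁,…,F_s map to a basis of Λ, and the others have rational degrees less than 1.

*Application of the lemma.* The simple sheet gives a minimal prime 𝔭 of B for which B_𝔭 is a field. Put C = B/𝔭. This is a domain of dimension n. By (1.1) and (a), the derivations θ and δ_a = H_{F_a} descend to C. The δ_a generate the module 𝓕 = {H_F : F ∈ I}, which is closed under brackets.

The cotangent space of B is W/Λ. The functionals defined on it by δ₁,…,δ_s are independent, and their common kernel is Λ^⊥/Λ. They factor through the cotangent space of C, so condition (1) holds. Condition (2) holds because deg δ_a = deg F_a − 1.

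The matrix of the values of the δ_a on the coordinates t, p is the Jacobian matrix of F₁,…,F_N, up to signs and the order of the columns. Hence 𝔡(𝓕) is generated by the n × n minors of the Jacobian matrix.

The field B_𝔭 is separable over Frac(O), so (Ω¹_{B/O})_𝔭 = 0. This means that the matrix (∂F_a/∂p_b) has rank n over B_𝔭. Therefore 𝔡(𝓕) ≠ 0.

By Lemma 2.1, 𝔡(𝓕) = C. So the Jacobian matrix has rank n at the closed point. Thus B has embedding dimension n and is regular.

**2.3. Proof of Theorem 1.4: (i) implies (ii).** Let B be regular. It is then a domain, so it has a simple sheet. Moreover, Λ is Lagrangian, and the H_F with F ∈ I generate Der(B).

By (1.2), for F ∈ I we have in B

H_F(u) = Z(F) = Σ p_a H_F(t_a).

Consequently,

du = Σ p_a dt_a on Spf B.  (2.1)

Make a linear change of the t_a so that the elements y_j = p_j − ξ_j, j ≤ k, form a basis of Gen(A), while p_b − ξ_b ∈ 𝔪_A² for b > k. Then Λ ∩ 𝔱 = (Λ + 𝔱)^⊥ is spanned by t₁,…,t_k. It follows that

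B = K[[y₁,…,y_k, t_{k+1},…,tₙ]].

Put G = u − Σ p_a t_a. By (2.1), dG = −Σ t_a dp_a. Let f(y) be the restriction of G to the locus t_{k+1} = … = tₙ = 0. On this locus,

t_j = −∂f/∂y_j for j ≤ k.  (2.2)

Thus A is the Milnor algebra of f, and f is a critical lift of u. Since A has embedding dimension k, the series f − f(0) has order at least 3.

Finally, G − f(y) vanishes on the same locus, and its derivatives with respect to t_{k+1},…,tₙ lie in (t)B. Hence G − f(y) ∈ (t)²B, that is,

u − f(y) ≡ Σ t_a p_a mod (t)²B.

By (1.3), D_f = 0. This completes the proof. ∎

## §3. Quantum cohomology

**3.1. Notation.** Let V be a complex projective manifold. Let K be an algebraically closed field containing its Novikov ring of numerical curve classes, and let M be the formal neighbourhood of zero in H^{ev}(V, K). With the big quantum product, M is a Frobenius manifold [Ma], hence an F-manifold [HeMa].

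Let Gr be the operator which multiplies H^{2q}(V) by q. The Euler field satisfies

E(0) = c₁ := c₁(V),  ∇E = 1 − Gr,

where ∇ is the flat connection.

The algebra T₀M is the small even quantum cohomology ring. Denote its local factors by A_i, their identities by e_i, and the corresponding factors of the big ring by B_i. We say that V *has a smooth spectral cover* if all B_i are regular. This is the regularity property studied in [PeSm] and [LLYZ].

**3.2. Proposition.** *Suppose that c₁ acts on A_i as a scalar λ. Then the derivation associated with the constant critical lift λ is*

*D_i(a) = e_i ∘ Gr(a) − a ∘ Gr(e_i),  a ∈ A_i.*  (3.1)

*In particular, it is determined by the small quantum product and the cohomological grading.*

**Proof.** Extend e_i to an idempotent vector field, and put U = E − λe. The element u − λ of B_i is the vector field e_i∘U. So (1.3) reads

D_i(a) = a − e_i ∘ ∇_a(e_i∘U),

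where all expressions are evaluated at the origin. There e_i∘U = 0, and the Leibniz rule gives

e_i ∘ ∇_a(e_i∘U) = e_i ∘ (∇_a∘)(e_i, U) + a − e_i ∘ Gr(a).

The existence of a potential makes the tensor ∇∘ symmetric, so (∇_a∘)(e_i, U) = (∇_U∘)(a, e_i). The identity Lie_U(∘) = ∘ gives

(∇_U∘)(a, e_i) = a + ∇_aU − e_i∘∇_aU − a∘∇_{e_i}U.

After multiplication by e_i, the right hand side becomes a − a∘(e_i − Gr e_i) = a∘Gr(e_i). Substitution proves (3.1). ∎

**3.3. Theorem.** *(i) V has a smooth spectral cover iff the following three conditions hold:*

- *its quantum cohomology is generically semisimple;*
- *dc₁ = 0 in the module of Kähler differentials over K of the small ring;*
- *each A_i has a critical lift P with D_P subcritical.*

*(ii) Suppose that c₁ acts on A_i as a scalar. Then B_i is regular iff it has a simple sheet and the derivation (3.1) is subcritical. In that case A_i, graded by the semisimple part of D_i, is the Milnor algebra of a weighted homogeneous polynomial of degree 1.*

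*(iii) Suppose that all derivations of A_i are nilpotent. Then B_i is regular iff it has a simple sheet and dc₁ = 0 in Ω¹_{A_i/K}.*

*In particular, if c₁∘ is diagonalizable on the small ring, then V has a smooth spectral cover iff it is generically semisimple and all the derivations (3.1) are subcritical.*

**Proof.** If all B_i are regular, they are domains, so V is generically semisimple. Statements (i) and (iii) now follow from Theorem 1.4. So does the sufficiency in (ii), by Proposition 3.2.

It remains to prove the necessity in (ii). Let B_i be regular, and use the notation of 2.3. Write u − λ = Σ t_a β_a and restrict to the locus t_{k+1} = … = tₙ = 0. By (2.2),

f − λ = Σ_{j≤k} t_j(β_j − p_j) = v(f),  where v = Σ_{j≤k} (p_j − β_j) ∂/∂y_j.

By (1.3), v lifts D_i, so it vanishes at the origin. Choose new coordinates y_j in which its semisimple part is Σ w_j y_j ∂/∂y_j. Then f − λ is homogeneous of degree 1 for the weights w_j ∈ K.

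The critical point of f is isolated, and f − λ has order at least 3. So for each j, the series f contains a monomial y_j^{m_j} y_{l(j)} with m_j ≥ 2. Otherwise the whole j-th axis would be critical. Hence

w_j = (1 − w_{l(j)})/m_j for all j.

The right hand side defines a contraction of ℝ^k for the maximum norm, and it maps [0, ½]^k into (0, ½]^k. This linear system therefore has a unique real solution, which is rational and lies in (0, ½]^k. Its matrix is invertible over ℚ, so this is also the unique solution over K.

Thus f − λ is a weighted homogeneous polynomial. The relations ∂f/∂y_j have degrees 1 − w_j < 1, so D_i is subcritical. ∎

Only the Frobenius manifold identities were used. The theorem therefore also holds at any point in a domain of convergence of the quantum product, with the value of E at that point in place of c₁.

**3.4. Corollary.** *Suppose that c₁ acts on A_i as a scalar and that D_i is subcritical. Then either B_i is regular, or every irreducible component of Spec B_i is generically non-reduced.*

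*In particular, V cannot be generically semisimple unless A_i has as many relations as generators, and their degrees can be matched so that r_j + w_j = 1.*

**Proof.** Apply Theorem 3.3(ii). In the regular case the degrees were computed in its proof. ∎

Thus one simple sheet through such a point forces all sheets through it to be simple. If instead the degrees fail to match, the small quantum product rules out generic semisimplicity of the big one.

**3.5. Sharpness.** Consider the two-dimensional Frobenius manifolds I₂(m), m ≥ 3, given by

∂₂∘∂₂ = t₂^{m−2} ∂₁,  e = ∂₁,  E = t₁∂₁ + (2/m) t₂∂₂.

They are all generically semisimple, with A = K[y]/(y²) and u = 0 in A. The relation has degree 2 − 4/m, and the cover y² = t₂^{m−2} is smooth only for m = 3. So the ungraded algebra does not decide smoothness, even when it is a Milnor algebra. The case m = 4 shows that relations of degree exactly 1 cannot be allowed.

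The simple sheet is needed as well. The product ∂₂∘∂₂ = 0, with the Euler field of I₂(3), has the same graded algebra at the origin as I₂(3), but its cover is nowhere reduced.

**3.6. Problem.** *Suppose that c₁ is not a scalar on A_i, and that A_i has a non-nilpotent derivation. Can the last condition of Theorem 3.3(i) still be expressed through the small quantum product and Gr?*

This case occurs, for instance, for the Thom–Sebastiani sum of a weighted homogeneous singularity and one which is not quasi-homogeneous. Theorem 3.3(i) applies to it, but the formula (1.3) may then involve four-point invariants.
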